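# Moments of Random Permanents below the Replica Instability: A Spectral Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=|\operatorname{per}M|^2/N!$, where $M$ is an $N\times N$ complex Gaussian matrix. The replica-symmetric calculation of $\langle Y^k\rangle$ breaks down at $k=2$. We solve the phase $0<k<2$ rigorously and without replicas. There $\langle Y^k\rangle\sim c(k)N^{k(k-1)/6}$, with a finite positive constant given by an average over the Airy point process. We also show that the power-law tail of $Y$ begins at $\sqrt N$, and we compute its amplitude and its logarithmic factor. This determines how the moments approach the transition. In the Gaussian approximation, an ideal boson sampler observed polynomially many times has linear cross-entropy score at most $N^{1/3+o(1)}$, although the mean score is $N+1$.

## I. Introduction

The modulus of a determinant survives a rotation of the matrix, and that of a permanent does not. For an $N\times N$ complex Gaussian matrix $M$, this invariance makes $|\det M|^2$ a product of independent gamma variables. The $k$-th moment of $|\det M|^2/N!$ is then explicit, and of order $N^{k(k-1)/2}$. The analogous variable

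$$Y=\frac{|\operatorname{per}M|^2}{N!},\qquad \operatorname{per}M=\sum_{\sigma\in S_N}\prod_iM_{i\sigma(i)},$$

has no such factorization. Its law matters in optics, where $Y$ is an output probability of a dilute boson sampler in units of the uniform one [2].

Integer moments are the best understood. Aaronson and Arkhipov found $\langle Y\rangle=1$ and $\langle Y^2\rangle=N+1$ [2]. Fyodorov gave integral representations [3], and Nezami studied higher moments by representation theory [4]. Facchi, Mariano, Parisi, Pascazio and Scardicchio [1] evaluated a replica integral at its symmetric saddle. For complex entries and integer $k\ge3$, they obtained

$$\langle Y^k\rangle\sim C_k\,N^{(k-1)/2}\,\big(k!^2/k^k\big)^N, \tag{1}$$

together with the $1/N$ correction. Their saddle is unstable below $k=2$, and they leave that phase to a future calculation with broken replica symmetry. They also predict a density $P(y)\sim A_N/y^3$ between the bulk and the far tail, without determining $A_N$ or possible logarithms.

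Less is known at low order. Tao and Vu found the typical size of a random permanent up to a factor $N^{o(N)}$ [5]. Koehler and Leung proved the anticoncentration conjecture by comparing permanent and determinant in Laplace-transform order [6]. For $0<k<2$, their comparison places $\langle Y^k\rangle$ between $1$ and the determinantal moment, which leaves the power of $N$ open. Numerical studies have tested a log-normal law [7] and extrapolated the moments $k=1/2$ and $3/2$ to finite nonzero limits [8].

We prove three statements for complex Gaussian entries. First, for every real $0<k<2$,

$$\boxed{\ \langle Y^k\rangle\sim c(k)\,N^{k(k-1)/6}\ } \tag{2}$$

where $0<c(k)<\infty$ is given in Eq. (24). In particular, the moments $k=1/2$ and $3/2$ scale as $N^{-1/24}$ and $N^{1/8}$.

Second, for each $\gamma>0$ and uniformly in $N^{1/2+\gamma}\le y\le\exp(N^{1/9})$, the density of $Y$ satisfies

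$$\boxed{\ P(y)\sim\frac{2}{y^3}\left(\frac{N}{6\ln(y/\sqrt N)}\right)^{1/3}\ } \tag{3}$$

Third, the exponent in (2) tends to $1/3$ as $k\to2$, whereas $\langle Y^2\rangle=N+1$. The crossover starts as

$$\langle Y^{2-\epsilon}\rangle\sim2\,\Gamma(2/3)\,(N/6)^{1/3}\,\epsilon^{-2/3},\qquad \epsilon=N^{-\gamma},\quad 0<\gamma<1/9. \tag{4}$$

The method compares the permanent with its average over rotations. Du and Huang used such a comparison, along with a log-concavity argument, for the critical Sherrington–Kirkpatrick model [9]. Logarithmic fluctuations are known for critical spherical models [10] and for characteristic polynomials at a spectral edge [11]. Those limit laws do not determine moments, which here come from polynomially rare matrices. We control these matrices by loop equations in tilted ensembles, adapting ideas of Johansson [12] and of Bourgade, Mody and Pain [13].

Section II reduces the permanent to a function of the singular values. Section III proves (2), and Section IV proves (3) and (4). Section V applies the results to boson sampling, and Section VI states their limits. The Appendix contains the technical proofs.

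## II. Permanents and their spectral representation

The entries of $M$ are independent, with density $e^{-|z|^2}/\pi$. We write $\langle F;\mathcal E\rangle$ for the average of $F$ times the indicator of $\mathcal E$. The letters $c,C$ denote positive constants independent of $N$, and $\asymp$ means equality up to such constants. Throughout, $N$ is large.

Put $n=N-1$. Let $A$ consist of the first $n$ rows of $M$, and let $A_j$ be $A$ without column $j$. Expansion along the last row gives

$$Y=E\,V,\qquad V=\frac1{N!}\sum_{j=1}^N|\operatorname{per}A_j|^2, \tag{5}$$

where $E$ is a unit exponential variable independent of $A$. The eigenvalues $x_1>\dots>x_n$ of $AA^\dagger$ have density

$$\prod_{j=0}^{n-1}\frac1{j!\,(j+1)!}\ \prod_{i<j}(x_i-x_j)^2\prod_ix_ie^{-x_i}. \tag{6}$$

Given $\mathbf x=(x_i)$, the law of $A$ is invariant under left and right multiplication by unitaries.

Let $h_i$ be the complete homogeneous symmetric polynomial of degree $i$ in $\mathbf x$. The Schur polynomial of the partition $(i,j)$ is $\chi_{i,j}=h_ih_j-h_{i+1}h_{j-1}\ge0$. Its average is $\bar\chi_{i,j}=d^{(n)}_{i,j}d^{(N)}_{i,j}H_{i,j}$ [14]. Here $d^{(m)}_{i,j}$ is the dimension of the corresponding representation of $U(m)$, and $H_{i,j}=(i+1)!\,j!/(i-j+1)$ is the hook product. With rising factorials,

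$$\bar h_i=\frac{(n)_i(n+1)_i}{i!},\qquad \bar\chi_{i,j}=\bar h_i\bar h_j\,\frac{i-j+1}{i+1}\,\frac{n(n-1)}{(n+j)(n+j-1)}. \tag{7}$$

Now $\operatorname{per}A_j$ is a matrix element of $\mathrm{Sym}^n(A)$ between two unit vectors. The first, $\varphi$, has one boson in each of $n$ modes. The second, $\varphi_j$, has one boson in each of the $N$ modes except $j$. Schur orthogonality therefore gives

$$Z:=\langle V\,|\,\mathbf x\rangle=h_n/\bar h_n. \tag{8}$$

For the second moment, $\mathrm{Sym}^n\otimes\mathrm{Sym}^n$ splits into the representations $(n+J,n-J)$, $0\le J\le n$, each occurring once. We label them by $J$. By Howe duality, $J$ is the total spin of the $SU(2)$ that mixes the two copies.

Under a rotation of angle $\theta$, a mode occupied in both copies has diagonal matrix element $\cos\theta$, and a mode occupied in one copy has $\cos(\theta/2)$. The squared norms of the spin components are the Legendre coefficients of the product over modes. For $\varphi\otimes\varphi$ and $\varphi_j\otimes\varphi_j$ this product is $\cos^n\theta$, with coefficients

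$$\rho_J=\frac{(2J+1)\,n!}{(n-J)!!\,(n+J+1)!!}$$

for $n-J$ even, and zero otherwise. For $\varphi_j\otimes\varphi_{j'}$ with $j\ne j'$, the product is $\frac12(\cos^n\theta+\cos^{n-1}\theta)$. Its coefficient is $\rho_J/2$ when $n-J$ is even. Applying Schur orthogonality and summing over $j,j'$, we obtain

$$\langle V^2|\,\mathbf x\rangle=\sum_Jw_J\frac{\chi_J}{\bar\chi_J},\qquad w_J=\frac{N+1}{2N}\,\frac{\rho_J^2H_J}{n!^2}. \tag{9}$$

In particular, $\sum_Jw_J=\langle V^2\rangle=(N+1)/2$.

Equation (9) implies that $V$ is close to $Z$ outside a very small set. The Appendix constructs an event $\mathcal G$ and a variable $\mathcal R\ge0$, both determined by $\mathbf x$, such that

$$\langle(V-Z)^2|\,\mathbf x\rangle\le Cn^{-1/6}Z^2+\mathcal R\quad\text{on }\mathcal G, \tag{10}$$

$$\langle\mathcal R;\mathcal G\rangle+\langle Z;\mathcal G^c\rangle\le e^{-cn^{1/8}}. \tag{11}$$

## III. Moments below the transition

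### A. The largest eigenvalue

Write $x=x_1$, and call the other eigenvalues $\lambda_1>\dots>\lambda_p$, with $p=n-1$. Let $\langle\cdot\rangle_p$ be the average over the $\lambda_i$ with the density (6) for $p$ particles. Define

$$Q(z)=\prod_i(1-\lambda_i/z),\qquad D(z)=\bar h_n\,z^{-n}Q(z). \tag{12}$$

Let $n_i$ be independent geometric variables with $\Pr(n_i=j)\propto(\lambda_i/x)^j$. Since $h_n=\sum_{j\le n}x^{n-j}h_j(\lambda)$,

$$Z=\Pi/D(x),\qquad \Pi=\Pr\Big(\sum_in_i\le n\Big)\le1. \tag{13}$$

The factor of (6) that couples $x$ to the other eigenvalues is $x^{4n-2}D(x)^2/\bar h_n^2$. Hence, for any function $F$ of the spectrum,

$$\langle F\rangle=\int_0^\infty dx\,f(x)\,\langle D(x)^2F;\lambda_1<x\rangle_p,\qquad f(x)=\frac{x^{4n-1}e^{-x}}{(n-1)!\,n!\,\bar h_n^2}. \tag{14}$$

With $s=2-k$, this gives the exact formula

$$\langle Z^k\rangle=\int_0^\infty dx\,f(x)\,\langle D(x)^s\,\Pi^k;\lambda_1<x\rangle_p. \tag{15}$$

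The transition is visible here: at $k=2$ the power of the characteristic polynomial changes sign.

### B. The spectral edge

We use the edge variables

$$\ell=(16n)^{1/3},\qquad x=4n+\ell\xi,\qquad z=4n+\ell\zeta,\qquad\lambda_i=4n+\ell a_i.$$

The function $f$ is $(4n)!\,n!^4/(2n)!^4$ times the gamma density of shape $4n$. By Stirling's formula, $f\to1/4$ uniformly for $|\xi|\le n^{1/7}$.

We need two known facts. For each $j$, the vector $(a_1,\dots,a_j)$ converges in law to the $j$ largest points of the Airy process with $\beta=2$ [15]. Moreover, by Theorem 2 of [16],

$$\Pr(|x_1-4n|>t\ell)\le Ce^{-ct^{3/2}},\qquad1\le t\le n^{2/3}, \tag{16}$$

and likewise for $\lambda_1$. Gaussian concentration of the operator norm extends this to $\Pr(a_1>t)\le Ce^{-ct}$ for all $t\ge1$.

Introduce

$$g_n(\zeta)=\sum_i\frac1{\zeta-a_i}-\frac\ell2=\partial_\zeta\ln D+O\Big(\frac{1+|\zeta|}{\ell}\Big). \tag{17}$$

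Let $\mathcal D$ be the set of points with $\operatorname{Im}\zeta\ge\max(C_0,|\operatorname{Re}\zeta|)$, where $C_0$ is a large absolute constant. The Appendix proves that, uniformly for $|s|\le2$ and for points of $\mathcal D$ with $|\zeta|\le n^{1/12}$,

$$\langle|g_n(\zeta)+\sqrt\zeta|^2\rangle_p\le C|\zeta|^{-2}, \tag{18}$$

$$\langle|D(z)|^s\rangle_p\asymp\mathcal A_s\,|\zeta|^{-s^2/4}e^{-\frac23s\operatorname{Re}\zeta^{3/2}},\qquad\mathcal A_s=\Big(\frac2{\pi n}\Big)^{s/2}\Big(\frac\ell4\Big)^{s^2/2}. \tag{19}$$

It also proves that, for fixed real $\xi$ and $0<k<2$,

$$\mathcal A_s^{-1}\langle D(x)^s\,\Pi^k;\lambda_1<x\rangle_p\longrightarrow\Theta_k(\xi). \tag{20}$$

The same average without $\Pi^k$ has a limit $\bar\Theta_k(\xi)$. Both limits are positive for large $\xi$.

To write $\Theta_k$, let $a_j$ be the Airy points and $E_j$ independent unit exponentials. Put

$$g(\zeta)=\lim_{t\to\infty}\Big[\sum_j\Big(\frac1{\zeta-a_j}-\frac1{it-a_j}\Big)-\sqrt{it}\Big],\qquad \Pi_\xi=\Pr\nolimits_E\Big[g(\xi)+\sum_j\frac{E_j-1}{\xi-a_j}\le0\Big], \tag{21}$$

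where the limit is in probability. Then

$$\Theta_k(\xi)=\lim_{L\to\infty}\Big(\frac{2\sqrt2}L\Big)^{s^2/4}e^{-\frac23s\operatorname{Re}(\xi+iL)^{3/2}}\Big\langle\Pi_\xi^k\prod_j\Big(\frac{(\xi-a_j)_+}{|\xi+iL-a_j|}\Big)^s\Big\rangle_{\rm Airy}. \tag{22}$$

### C. Integration over the edge

We must justify passing to the limit under the integral in (15). On the event $\lambda_1<x$,

$$D(x)\le|z/x|^{2n-1}|D(z)|\quad\text{whenever }\operatorname{Re}z=x.$$

The first factor tends to one for bounded $\zeta$. So (19) gives domination on bounded intervals of $\xi$. With $\zeta=\xi(1+i)$, it also shows that $\bar\Theta_k(\xi)\to0$ as $\xi\to+\infty$.

For the right tail, drop $\Pi^k\le1$. The remaining integrand is proportional to

$$x^{4n-1-s(2n-1)}e^{-x}\Big\langle\prod_i(x-\lambda_i)_+^s\Big\rangle_p.$$

The power of $x$ is positive, and the density (6) is log-concave. This function is therefore log-concave in $x$, because marginals of log-concave functions are log-concave [17]. Choose $\xi_1<\xi_2$ with $\bar\Theta_k(\xi_2)<\bar\Theta_k(\xi_1)/3$. For large $n$, log-concavity bounds the integrand by $C\mathcal A_se^{-c\xi}$ on the whole half-line $\xi\ge\xi_2$.

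For the left tail, note that the density (6) is log-supermodular. Increasing functions of $\mathbf x$ are thus positively correlated [18]. Both $Z$ and $x_1$ are increasing, so (16) gives

$$\langle Z^k;x_1<4n-t\ell\rangle\le Ce^{-ct^{3/2}}\langle Z^k\rangle.$$

Letting $n\to\infty$ and then $t\to\infty$, we find that $\Theta_k$ is integrable and

$$\langle Z^k\rangle\sim\frac\ell4\,\mathcal A_s\int\Theta_k=(2\pi)^{k/2-1}\Big(\frac n4\Big)^{k(k-1)/6}\int\Theta_k. \tag{23}$$

### D. Return to the permanent

Equations (10) and (11) and Jensen's inequality give

$$\langle|V-Z|^k;\mathcal G\rangle\le Cn^{-k/12}\langle Z^k\rangle+e^{-cn^{1/8}}.$$

On the complement, $\langle V;\mathcal G^c\rangle=\langle Z;\mathcal G^c\rangle$. Hölder's inequality bounds $\langle V^k;\mathcal G^c\rangle$ by $\langle Z;\mathcal G^c\rangle^k$ if $k\le1$, and by $\langle Z;\mathcal G^c\rangle^{2-k}\langle V^2\rangle^{k-1}$ if $k>1$. Both bounds are smaller than any power of $n$, and both apply to $Z$ as well.

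Hence $\langle V^k\rangle\sim\langle Z^k\rangle$. Since $\langle Y^k\rangle=\Gamma(k+1)\langle V^k\rangle$ by (5), this proves (2), with

$$c(k)=\Gamma(k+1)\,(2\pi)^{k/2-1}\,4^{-k(k-1)/6}\int_{-\infty}^\infty\Theta_k(\xi)\,d\xi. \tag{24}$$

## IV. From moments to distributions

### A. Below $\sqrt N$

Fix $-1/6<\alpha<1/2$ and put $k=3\alpha+1/2$. Under the measure proportional to $Y^k$, Eq. (2) at nearby orders and Markov's inequality show that $\ln Y/\ln N\to\alpha$ in probability. The usual tilting argument then gives

$$\Pr(Y>N^\alpha)=N^{-\frac32(\alpha+\frac16)^2+o(1)}. \tag{25}$$

This is the tail exponent of a log-normal variable. As $\alpha\to1/2$ it reaches $N^{-2/3}$, where it meets the power law (3).

### B. The power law

Let $y$ be in the range of (3), and set

$$u=\ln(y/\sqrt N),\qquad\xi_*=(3u/2)^{2/3}.$$

Then $\gamma\ln N\le u\le N^{1/9}$. By (5),

$$yP(y)=\langle\phi(V/y)\rangle,\qquad\phi(t)=t^{-1}e^{-1/t}.$$

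Both $\phi$ and $\phi''$ are bounded, and $\phi(t)\le Ct$.

Let $\mathcal E$ be the event $|x_1-4n|\le C_1\ell\xi_*$. By (16), a large $C_1=C_1(\gamma)$ makes $\Pr(\mathcal E^c)\le y^{-3}$. By (13) and (14), $\langle Z^2;\mathcal E\rangle\le C\ell\xi_*$.

On $\mathcal E\cap\mathcal G$, expand $\phi(V/y)$ to second order about $Z/y$. The linear term has zero conditional mean. On $\mathcal G^c$, use $\phi(t)\le Ct$. Equations (10) and (11) yield

$$\big|yP(y)-\langle\phi(Z/y);\mathcal E\rangle\big|\le Cy^{-2}n^{-1/6}\ell\xi_*+Cy^{-3}+e^{-cn^{1/8}}=o\Big(\frac{\ell}{y^2\sqrt{\xi_*}}\Big). \tag{26}$$

Put $\psi(\tau)=e^{-2\tau}\phi(e^\tau)$, so that $\int\psi=2$ and $\psi\le Ce^{-|\tau|}$. Then (14) gives

$$\langle\phi(Z/y);\mathcal E\rangle\sim\frac{\ell\,\langle I\rangle_p}{4y^2\sqrt{\xi_*}},\qquad I=\sqrt{\xi_*}\int_{|\xi|\le C_1\xi_*,\ \xi>a_1}\Pi^2\,\psi\big(\ln(Z/y)\big)\,d\xi. \tag{27}$$

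We have $0\le I\le Cu$, and it remains to show that $\langle I\rangle_p\to2$.

Fix a small $\theta>0$ and put $\zeta_*=\xi_*(1+i)$. Consider three conditions:

1. $a_1\le\xi_*/4$.
2. $|\xi_*^{-1/2}g_n(\xi_*\zeta)+\sqrt\zeta|\le\theta$ on the disc $|\zeta-1|\le2/3$ and on the segment $[1,1+i]$.
3. $\big|\ln|D(4n+\ell\zeta_*)|+\frac12\ln n+\frac23\operatorname{Re}\zeta_*^{3/2}\big|\le\theta u$.

The first fails with probability at most $Ce^{-cu}$, by (16). So does the third, by (19) with a small fixed $s$ of either sign, because $u\ge\gamma\ln N$.

Under the first condition, the functions $\xi_*^{-1/2}g_n(\xi_*\zeta)$ that obey a fixed bound at $\zeta=i$ form a normal family off $(-\infty,1/4]$. By Vitali's theorem, the second condition follows from sufficiently accurate agreement at finitely many fixed points of $[i,2i]$. By (18) and Chebyshev's inequality, this fails with probability $O(\xi_*^{-3})=O(u^{-2})$. All the failures together contribute $O(1/u)$ to $\langle I\rangle_p$.

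Suppose the three conditions hold. Integrating (17) from $\zeta_*$ to $\xi_*$ gives $-\ln D=\ln y+O(\theta u)$ at $\xi=\xi_*$. On the interval $[\xi_*/2,3\xi_*/2]$,

$$-\partial_\xi\ln D=\sqrt\xi\,[1+O(\theta)].$$

The variable $(\ell/x)(\sum_in_i-n)$ has mean $\partial_\xi\ln D\le-c\sqrt{\xi_*}$. Its variance is at most $\sum_i(\xi-a_i)^{-2}=-g_n'(\xi)$, which is $O(\xi_*^{-1/2})$ by Cauchy's estimate. Thus $\Pi\to1$ uniformly on this interval.

Consequently $-\ln D-\ln y$ crosses zero at $\xi_*[1+O(\theta)]$, with slope $\sqrt{\xi_*}\,[1+O(\theta)]$, and it differs from $\ln(Z/y)$ by $o(1)$. Outside the interval, $|\ln(Z/y)|\ge cu$, because $Z$ increases with $x$. A change of variable gives $I=2+O(\theta)+o(1)$.

Let $\theta\to0$. Since $\ell/(4\sqrt{\xi_*})=(n/6u)^{1/3}$, Eqs. (26) and (27) prove (3).

### C. Approaching $k=2$

Let $\epsilon=N^{-\gamma}$ with $0<\gamma<1/9$, and split $\langle Y^{2-\epsilon}\rangle$ into three ranges.

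For every fixed $k<2$, we have $\langle Y^2;Y\le N\rangle\le N^{2-k}\langle Y^k\rangle$. By (2), the range $Y\le N$ therefore contributes at most $N^{1/3+o(1)}$. The range $\ln Y>N^{1/9}$ contributes at most $(N+1)e^{-\epsilon N^{1/9}}$. In between, (3) gives

$$[1+o(1)]\int_0^\infty2\,(N/6u)^{1/3}e^{-\epsilon u}\,du.$$

This term dominates the other two, and its value is (4).

## V. Implications for the experiments

We work in the Gaussian approximation to dilute, collision-free boson sampling used in [1, 2]. An ideal device selects each outcome in proportion to its probability. After averaging over the interferometer, the value of $Y$ at an observed outcome thus has density $yP(y)$.

**Linear cross-entropy**— The score is the average $\bar Y$ of $\mathcal M$ observed values. Its mean is $N+1$, and Ref. [1] shows that its variance per sample is exponentially large. Equation (2) bounds the score that a feasible experiment will actually see. For $0<\theta<1$, subadditivity gives

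$$\langle\bar Y^\theta\rangle\le\mathcal M^{1-\theta}\langle Y^{1+\theta}\rangle\le C\mathcal M^{1-\theta}N^{\theta(1+\theta)/6}.$$

No independence between samples is needed. Let $\mathcal M$ be polynomial in $N$ and take $\theta$ close to one. Markov's inequality then shows that, for every $\gamma>0$,

$$\Pr\big(\bar Y>N^{1/3+\gamma}\big)\to0. \tag{28}$$

A perfect device therefore falls short of its mean score by a factor at least $N^{2/3-o(1)}$.

**Logarithmic cross-entropy**— The convex functions $\ln\langle Y^k\rangle/\ln N$ converge to $k(k-1)/6$, so their derivatives converge too. At $k=1$, this gives $\langle Y\ln Y\rangle\sim\frac16\ln N$ for the mean logarithmic score. The same tilting argument as in Section IV A shows that a typical observed outcome has $Y=N^{1/6+o(1)}$.

## VI. Conclusions

Below the replica instability, the moments of the complex Gaussian permanent are governed by the soft edge of the singular values. They scale as $N^{k(k-1)/6}$, with one third of the determinant's exponent and with the constant (24). The tail has a log-normal exponent up to $y=\sqrt N$. Beyond that point, the density is the power law predicted in [1], with amplitude $2(N/6)^{1/3}$ and an additional factor $[\ln(y/\sqrt N)]^{-1/3}$.

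Together with (1) and $\langle Y^2\rangle=N+1$, this gives the leading asymptotics at every real order $0<k\le2$ and at every integer order. We have not treated negative orders, non-integer orders above two, real or non-Gaussian entries, or Hafnians. The upper limit $\exp(N^{1/9})$ in (3) comes from the estimates (10) and (11), and we do not claim that it is optimal.

## Appendix

**Comparison of $V$ and $Z$**— By (7), the ratio $r(i)=\bar h_i/\bar h_{i-1}$ equals $i+2n-1+n(n-1)/i$. Hence, for $1\le j\le n$,

$$r(i)-r(i')=(i-i')\Big[1-\frac{n(n-1)}{ii'}\Big],\qquad4n-2+\frac{j^2}{2n}\le r(n+j)\le4n+\frac{j^2}n. \tag{A1}$$

Put $J_0=\lceil n^{17/24}\rceil$ and $X=4n+2J_0^2/n$, and define

$$\mathcal G=\{h_{n+J_0}\le X^{J_0}h_n,\ \ h_1\ge n^2/2\},\qquad\mathcal R=\sum_{J>10J_0}w_J\chi_J/\bar\chi_J.$$

Failure of the first condition in $\mathcal G$ contributes at most $X^{-J_0}\bar h_{n+J_0}/\bar h_n\le e^{-cn^{1/8}}$ to $\langle Z\rangle$, by (A1). Failure of the second contributes $e^{-cn^2}$, by Cauchy–Schwarz, because $h_1$ is a gamma variable of shape $nN$.

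The sequence $h_i$ is log-concave, since $\chi_{i,i}\ge0$. On $\mathcal G$ we therefore have $h_{n+J}\le X^Jh_n$ for all $J\ge J_0$. Letting $J\to\infty$ shows that $x_1\le X$.

For $2\le J\le n$, the first identity in (A1) gives $\bar h_{n+j}\bar h_{n-J-j}\le\bar h_n\bar h_{n-J}$. By Pieri's rule and (7),

$$\langle h_nh_{n-J}\rangle=\sum_{j=0}^{n-J}\bar\chi_{n+j,n-J-j}\le(n+1)\,\bar h_n\bar h_{n-J}.$$

Also $\chi_J\le h_{n+J}h_{n-J}$ and $\bar\chi_J\ge c\,\bar h_{n+J}\bar h_{n-J}/n$. For $J>10J_0$, it follows that

$$\frac{\langle\chi_J;\mathcal G\rangle}{\bar\chi_J}\le Cn^2\prod_{j=1}^J\frac X{r(n+j)}\le Cn^2\exp\Big(\frac{JJ_0^2}{2n^2}-\frac{J^3}{48n^2}\Big)\le e^{-cn^{1/8}}.$$

Since $\sum_Jw_J=(N+1)/2$, this proves (11).

Now let $J\le10J_0$. Stirling's formula gives $w_J=\frac{2J+1}{2n}[1+O(J_0/n)]$ for $n-J$ even. By (A1),

$$\frac{\bar h_{n+J}\bar h_{n-J}}{\bar h_n^2}=\prod_{j=1}^J\frac{r(n+j)}{r(n+1-j)}=\exp O\Big(\frac{J^2}{n^2}+\frac{J^4}{n^3}\Big).$$

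Thus $\bar\chi_J/\bar h_n^2=\frac{2J+1}{4n}[1+O(n^{-1/6})]$, and

$$w_J\bar h_n^2/\bar\chi_J-1=(-1)^{n-J}+O(n^{-1/6}).$$

The formula $\chi_{i,j}=h_ih_j-h_{i+1}h_{j-1}$ implies $\sum_J\chi_J=h_n^2$ and $\sum_J(-1)^{n-J}\chi_J=h_n(x_1^2,\dots,x_n^2)$. Inserting these in (9),

$$\langle(V-Z)^2|\,\mathbf x\rangle\le Cn^{-1/6}Z^2+\mathcal R+h_n(x_1^2,\dots,x_n^2)/\bar h_n^2.$$

Finally, $h_n(x_1^2,\dots,x_n^2)\le x_1^nh_n$ and $h_n\ge x_1^{n-1}h_1$. The last term is therefore at most $Z^2x_1/h_1\le CZ^2/n$ on $\mathcal G$. This proves (10).

**The loop equation**— Fix $|s|\le2$, $z_0\in\mathcal D$ and $z_1\in\mathcal D\cup\{\infty\}$. Reweight the $p$-particle ensemble by

$$T=|Q(z_0)/Q(z_1)|^s,\qquad Q(\infty)=1.$$

Let $\langle\cdot\rangle_T$ be the normalized average and $\|\cdot\|$ its $L^2$ norm. Define

$$S(z)=\sum_i\frac{\lambda_i}{z-\lambda_i},\qquad K(z,w)=\sum_i\frac{\lambda_i}{(z-\lambda_i)(w-\lambda_i)}=-\frac{S(z)-S(w)}{z-w}.$$

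Write $z=2p+1+R(\omega+1/\omega)$, with $R=\sqrt{p(p+1)}$ and $|\omega|<1$. Put

$$S_0=R\omega,\qquad S_1=R/\omega,\qquad\Delta=S_1-S_0,\qquad\delta=S-S_0.$$

We integrate by parts along $\mathcal L=\sum_i\lambda_i(z-\lambda_i)^{-1}\partial_{\lambda_i}$. Its divergence with respect to the untilted density is

$$z^{-1}(S+p)(S+p+1)-S=z^{-1}\delta(\delta-\Delta).$$

So, for smooth symmetric $F$ of polynomial growth,

$$\big\langle F\,[\delta(\delta-\Delta)+z\Xi]+z\mathcal LF\big\rangle_T=0, \tag{A2}$$

$$\Xi=\mathcal L\ln T=\tfrac s2\big[K(z,z_1)+K(z,\bar z_1)-K(z,z_0)-K(z,\bar z_0)\big].$$

Let $K_0$ and $\Xi_0$ denote the same expressions with $S_0$ in place of $S$. Then $K_0(z,w)=\omega\omega'/(1-\omega\omega')$, where $\omega'$ corresponds to $w$.

Let $z\in\mathcal D$ and $\eta=\operatorname{Im}z$. We have $\Delta^2=(z-z_-)(z-z_+)$ with $z_\pm=2p+1\pm2R$, and $(1-|\omega|^2)/(1+|\omega|^2)=\eta/\operatorname{Im}\Delta$. It follows that

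$$|z|\asymp n+\eta,\qquad\operatorname{Im}\Delta\asymp|\Delta|\asymp\sqrt{|z|\eta},\qquad|\omega|\asymp n/|z|,\qquad1-|\omega|\asymp|\Delta|/|z|.$$

Therefore

$$|K_0(z,w)|\le\frac{Cn}{|\Delta|},\qquad K_0(z,\bar z)\le\frac{Cn^2}{|z||\Delta|}. \tag{A3}$$

**The local law**— We claim that, uniformly in the tilt,

$$\|\delta(z)\|\le Cn/\eta,\qquad z\in\mathcal D. \tag{A4}$$

Let $\Omega=\sup_{\mathcal D}\eta\|\delta\|/n$. This is finite, since $|S|\le\sum_i\lambda_i/\eta$. Take $F=\bar\delta$ in (A2) and keep the imaginary part. We have $\operatorname{Im}S\le0$ and $\operatorname{Im}S_1\ge\frac12\operatorname{Im}\Delta$, so $\operatorname{Im}(\delta-\Delta)\le-\frac12\operatorname{Im}\Delta$. Also $|\mathcal L\bar\delta|\le|z|K(z,\bar z)/\eta$. Hence

$$|\Delta|\,\|\delta\|^2\le C|z|\,\|\delta\|\,\|\Xi\|+C|z|^2\eta^{-1}\|K(z,\bar z)\|. \tag{A5}$$

Let $w$ or $\bar w$ belong to $\mathcal D$. If $|z-w|\ge\eta/2$, the difference formula for $K$ gives

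$$\|K-K_0\|\le\frac{4\Omega n}{C_0\ell\eta}\le\frac{C\Omega}{C_0}\,\frac n{|\Delta|},$$

where we used $|z|/\eta\le C\ell^2$. If $|z-w|<\eta/2$, then $|K(z,w)|\le2K(z,\bar z)$, and the previous case applies to $w=\bar z$. With (A3), this shows $\|\Xi\|\le C(1+\Omega/C_0)\,n/|\Delta|$. Similarly,

$$\|K(z,\bar z)\|\le K_0(z,\bar z)+\frac{\Omega n}{\eta^2}\le\frac{C(1+\Omega)\,n^2}{|z||\Delta|}.$$

Substitution in (A5) gives $\Omega^2\le C(1+\Omega/C_0)\Omega+C(1+\Omega)$, with $C$ independent of $C_0$. Choosing $C_0\ge2C$ proves (A4).

For points of $\mathcal D$ with $|\zeta|\le n^{1/12}$, the definition of $\omega$ gives

$$1-\omega=\frac4\ell\sqrt\zeta+O\Big(\frac{|\zeta|}{\ell^2}\Big),\qquad\frac{\ell\,(S_0-n)}z=-\sqrt\zeta+O\Big(\frac{|\zeta|}\ell\Big). \tag{A6}$$

Since $\partial_\zeta\ln D=\ell(S-n)/z$, Eqs. (17), (A4) and (A6) prove (18). The bound holds in every tilted ensemble.

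**Moments of the characteristic polynomial**— Define

$$q(z)=\int_\infty^z\frac{S_0\,dz'}{z'}=R\omega-(p+1)\ln\Big(1+\frac{p\,\omega}R\Big)-p\ln\Big(1+\frac{R\omega}p\Big),$$

$$\mathcal V(z,w)=-\tfrac12\ln|(1-\omega\omega')(1-\omega\bar\omega')|.$$

Let $z_0$ and $z_1$ correspond to $\zeta_0=\xi+iL_0$ and $\zeta_1=\xi+iL$, with $L\ge L_0$. Write $\mathcal V_{ij}=\mathcal V(z_i,z_j)$, and put

$$\ln\mathcal N(L)=s\operatorname{Re}[q(z_0)-q(z_1)]+\tfrac{s^2}2(\mathcal V_{00}-2\mathcal V_{01}+\mathcal V_{11}),\qquad B_F(L)=\frac{\langle FT\rangle_p}{\mathcal N(L)}.$$

We take either $F=1$ or a real, smooth, compactly supported function of the values of $g_n$ at finitely many fixed points of $\mathcal D$.

Use $dz=-\Delta\,d\omega/\omega$, and evaluate all quantities at $z=z_1$. Then

$$\partial_L\ln T=-s\operatorname{Re}(i\ell S/z),\qquad\partial_L\ln\mathcal N=-s\operatorname{Re}\big[i\ell(S_0/z+\Xi_0/\Delta)\big].$$

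Combining these with (A2),

$$B_F'(L)=-sB_1(L)\operatorname{Re}\Big[\frac{i\ell}\Delta\big\langle F\,(\delta^2/z+\Xi-\Xi_0)+\mathcal LF\big\rangle_T\Big]. \tag{A7}$$

For $L\ge4L_0$, each of the three terms in the average is $O(\ell/L)$:

- By (A4), $\|\delta\|^2/|z|\le C\ell/L^2$.
- By (A4) and the difference formula, $\|\Xi-\Xi_0\|\le C\ell/L$. For the term $K(z,z)$, we bound $\delta'$ by Cauchy's formula on the disc of radius $\eta/4$, which lies in $\mathcal D$.
- At a test point $w$, we have $|\mathcal Lg_n|\le K(w,\bar w)/L$ and $\|K(w,\bar w)\|\le C\ell$.

Since $\ell/|\Delta|\le C/(\ell\sqrt L)$, we obtain

$$|B_F'(L)|\le C_F\,B_1(L)\,L^{-3/2}. \tag{A8}$$

For $L_0\le L\le4L_0$, Eqs. (A3) and (A4) directly give $|(\ln B_1)'|\le C/L$. As $B_1(L_0)=1$, we conclude that $B_1(L)\asymp1$ for all $L\le\infty$, uniformly in $z_0$ and $s$. At $L=\infty$, this reads

$$\langle|D(z_0)|^s\rangle_p\asymp|D_0(z_0)|^s\,e^{s^2\mathcal V_{00}/2},\qquad D_0(z)=\bar h_nz^{-n}e^{q(z)}.$$

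At $z_+=4n-2+o(1)$ we have $\omega=1$ and $q=n-\frac12-(2n-1)\ln2+o(1)$. Stirling's formula for $\bar h_n=(2n)!^2/(2\,n!^3)$ gives $D_0(z_+)\sim\sqrt{2/(\pi n)}$. Integrating the second estimate of (A6) from $z_+$, and inserting the first in $\mathcal V$, we get

$$\ln D_0=\tfrac12\ln\frac2{\pi n}-\tfrac23\zeta^{3/2}+o(1),\qquad\mathcal V_{ij}=\ln\frac\ell4+v_{ij}+o(1), \tag{A9}$$

$$v_{ij}=-\tfrac12\ln\big|(\sqrt{\zeta_i}+\sqrt{\zeta_j})(\sqrt{\zeta_i}+\overline{\sqrt{\zeta_j}})\big|.$$

This proves (19).

**The Airy limit**— Fix $\xi$ and $0<s<2$, and take $L_0=\max(C_0,|\xi|)$. Following [19], we view $g_n$ as a random holomorphic function on the upper half-plane with $\operatorname{Im}g_n\le0$, under locally uniform convergence. In this space, a bound at one point implies compactness. Convergence implies vague convergence of the poles, and a limit may in principle acquire a linear term in $\zeta$.

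Let $\nu_{n,L}$ be the law of $g_n$ under the tilt $T$, for $L_0\le L\le\infty$. By (18), these laws are tight, and every limit point satisfies $\|g(it)+\sqrt{it}\|\le C/t$ for large $t$. This excludes a linear term and forces the formula for $g$ in (21). It also forces $\sum_j(1+|a_j|)^{-1}=\infty$, since otherwise $g(it)$ would stay bounded.

We next show that no particle escapes to the right. The tilted ensemble has one-particle weight $W(\lambda)=\lambda e^{-\lambda}|(z_0-\lambda)/(z_1-\lambda)|^s$, with the denominator omitted if $L=\infty$. Its one-point density is

$$W(\lambda)\max_{\deg\wp<p}\ \frac{|\wp(\lambda)|^2}{\int|\wp|^2W}.$$

For real $\lambda$, we have $|z_0-\lambda|/|z_1-\lambda|\ge L_0/L$ and $|z_1-\lambda|\ge\ell L$. So at the edge position $a$, this density is at most $(|\zeta_0-a|/L_0)^s\le(2+|a|)^2$ times the untilted one.

For a determinantal process, the probability that an interval is empty is at most $e^{-m}$, where $m$ is the mean number of points in it. The tail bound after (16) thus bounds the untilted mean count above $t$ by $Ce^{-ct}$, for large $t$. Consequently, uniformly in $n$, $L$ and $\xi$,

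$$\Pr\nolimits_T(a_1>t)\le Ce^{-ct}. \tag{A10}$$

In the untilted ensemble, convergence of the top particles and (21) identify the limit of $g_n$ with the Airy function $g$ defined there. For fixed finite $L$,

$$T=[1+o(1)]\exp\Big(s\int_{L_0}^L\operatorname{Im}g_n(\xi+it)\,dt\Big),$$

where the exponential is a bounded continuous function of $g_n$. By (A9), $\mathcal N(L)$ also converges. Hence $B_F(L)$ and $\nu_{n,L}$ have limits as $n\to\infty$.

By (A8), $|B_F(\infty)-B_F(L)|\le C_FL^{-1/2}$ uniformly in $n$. The limits $n\to\infty$ and $L\to\infty$ therefore both exist and commute. Our test functions determine the law of $g$, so the laws $\nu_{n,L}$ have the same weak limit $\nu$ in either order.

We apply this to the bounded functional

$$F=G^s\,\Pi^k,\qquad G=\prod_i\frac{(\xi-a_i)_+}{|\zeta_0-a_i|}\le1.$$

By (A10) and Skorokhod's representation, it suffices to prove convergence of $F$ along sequences $g_n\to g$ whose poles are bounded above. Since $g$ has no linear term and $\operatorname{Im}g_n(i)\to\operatorname{Im}g(i)$, the sums $\sum_{a_i<-t}a_i^{-2}$ are uniformly small for large $t$. This gives convergence of $G$. When the limit of $G$ is positive, it also gives $g_n(\xi)\to g(\xi)$.

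In that case, each $\ell n_i/x$ converges to $E_i/(\xi-a_i)$ in law and in mean, and has variance at most $(\xi-a_i)^{-2}$. Therefore

$$\frac\ell x\Big(\sum_in_i-n\Big)\ \Longrightarrow\ g(\xi)+\sum_j\frac{E_j-1}{\xi-a_j}.$$

The limit has no atoms, so $\Pi\to\Pi_\xi$. The same argument applies to the Airy functionals as $L\to\infty$. The two limits of $B_F$ thus commute for this $F$, and for $F=G^s$.

On $\lambda_1<x$ we have $D(x)=|z_0/x|^{2n-1}\,G\,|D(z_0)|$. The average in (20) is therefore

$$[1+o(1)]\,|\bar h_nz_0^{-n}|^s\,\mathcal N(\infty)\,B_F(\infty).$$

For fixed $L$, Eq. (A9) gives

$$|\bar h_nz_0^{-n}|^s\,\frac{\mathcal N(\infty)}{\mathcal N(L)}\sim\mathcal A_s\exp\Big[-\tfrac23s\operatorname{Re}\zeta_1^{3/2}+\tfrac{s^2}2(2v_{01}-v_{11})\Big].$$

As $L\to\infty$, we have $2v_{01}-v_{11}=\frac12\ln(2\sqrt2/L)+o(1)$. Moreover, in the Airy limit $G^sT$ is exactly the product in (22). This proves (20) and (22).

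It remains to check positivity. For large $\xi$, (A10) shows that $a_1<\xi$, and hence $G>0$, with positive probability under $\nu$. On this event $\sum_j(\xi-a_j)^{-1}=\infty$. We can thus require $E_j<1/2$ for finitely many $j$ so that their contribution in (21) falls below $-g(\xi)$. The remaining sum has mean zero and is nonpositive with positive probability. Hence $\Pi_\xi>0$. Since $B_1\asymp1$, both $\Theta_k(\xi)$ and $\bar\Theta_k(\xi)$ are positive.
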